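# Magnetoresistance of the Double-Exchange Model in Infinite Dimension at Arbitrary Magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-exchange model with classical spins and infinite Hund's coupling is treated in infinite dimension without assuming a Lorentzian band. For the semicircular band we prove that magnetized thermal states are less resistive than the paramagnet at every filling and temperature. For degenerate electrons we prove $\frac58(1-M)^2\le\rho(M)/\rho(0)\le\frac52(1-M)/(1+M)$, where the constant $5/8$ is optimal. The low-field coefficient is obtained in closed form for an arbitrary band. It lies between $18/5$ and $45/4$ for the semicircular band, and it is unbounded on the hypercubic lattice.

Transport in doped transition-metal oxides can depend very strongly on their magnetic state. The perovskite manganites are the standard example, because of their large negative magnetoresistance (MR). In La$_{1-x}$Sr$_x$MnO$_3$ the resistivity $\rho$ at small reduced magnetization $M$ follows

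$$\frac{\rho(0)-\rho(M)}{\rho(0)}=CM^2,\tag{1}$$

with a coefficient that reaches about 4 [1].

The simplest model for this behavior is

$$\mathcal H=-\sum_{ij,\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}-J\sum_i\vec\sigma_i\cdot\vec m_i-h\sum_i m_i^z,\qquad|\vec m_i|=1,\tag{2}$$

with $1-x$ electrons per site and $J\to\infty$. Kubo and Ohata [2] described its MR by $\rho\propto1-M^2$. Furukawa solved the model in infinite dimension [3]. For a Lorentzian density of states (DOS) he obtained $\rho(M)$ explicitly [4], with

$$C=\frac{8-\cos2\pi x}{2-\cos2\pi x}\le7 .\tag{3}$$

Edwards, Green and Kubo [5] showed that the Lorentzian, which has no second moment, strongly distorts the resistivity. For the semicircular band, the closest work is that of Gómez-Santos, Fratini and Guinea [6]. They computed $C$ numerically and found that it saturates near 11 at the band edge. Letfulov and Freericks [7] gave numerical values for a related model with disorder. To our knowledge, no formula for $C$ is available for a band of finite width, and the sign of the MR has not been established over the whole range of $M$. The sign is not obvious, since Millis, Littlewood and Shraiman [8] found a resistivity that rises with $M$ in a finite-dimensional approximation.

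In this paper we extend eq. (3) to an arbitrary band. We then prove that, for the semicircular band,

$$\frac58(1-M)^2\rho_0\le\rho(M),\qquad \frac{\rho(M)}{\rho(0)}<1,\qquad\frac{\rho(M)}{\rho(0)}\le\frac52\,\frac{1-M}{1+M}.\tag{4}$$

These inequalities hold for all $0<x<1$, all $T>0$, and every homogeneous thermal solution with $M>0$ and $h\ge0$. Here $\rho(0)$ belongs to the paramagnetic solution at the same $x$ and $T$, and $\rho_0$ is its limit as $T\to0$.

We start from the single-site equations of refs. [3,9]. Let $m=m^z$ have a probability density $P(m)$, with average $\langle\cdots\rangle$ and $M=\langle m\rangle$. Put $p=p_\uparrow=(1+m)/2$ and $q=p_\downarrow=(1-m)/2$, and measure the energy $z$ from the center of the lower sub-band. At $J=\infty$ the local Green's function is

$$G_\sigma=\Big\langle\frac{p_\sigma}{\Lambda}\Big\rangle,\qquad\Lambda=p\,a_\uparrow+q\,a_\downarrow .\tag{5}$$

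The inverse Weiss fields $a_\sigma$ depend on the bare DOS $N_0$ through

$$G_\sigma=g(\zeta_\sigma),\quad a_\sigma=z-\Delta(\zeta_\sigma),\quad g(\zeta)=\int\frac{N_0(\varepsilon)\,d\varepsilon}{\zeta-\varepsilon},\quad\Delta=\zeta-\frac1g,\tag{6}$$

where $z-\zeta_\sigma$ is the self-energy. A thermal solution also satisfies

$$P(m)\propto\exp\Big[\frac{hm}{T}+\sum_n\ln\Lambda(\mu+i\omega_n,m)\Big].\tag{7}$$

With $f$ the Fermi function, the Kubo formula reads, in suitable units,

$$\frac1\rho=-\int f'(\omega-\mu)K\,d\omega,\quad K=\sum_\sigma\mathcal K(\zeta_\sigma),\quad\mathcal K=\int\Phi(\varepsilon)\Big[\mathrm{Im}\frac1{\zeta-\varepsilon}\Big]^2d\varepsilon .\tag{8}$$

For the Gaussian and semicircular bands we take the transport function required by the $f$-sum rule, $\Phi'\propto-\varepsilon N_0$ [5,6,10]. By the degenerate limit we mean $-f'\to\delta(\omega-\mu)$ at fixed $P$.

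Let $x_\omega$ be the fraction of states above $\omega$, so that $x=-\int f'(\omega-\mu)x_\omega\,d\omega$. It is given by a formula of Lloyd's type [11],

$$\pi x_\omega=\mathrm{Im}\,\mathcal L(\omega+i0),\qquad\mathcal L=\langle\ln\Lambda\rangle+\sum_\sigma L(\zeta_\sigma),\tag{9}$$

where $L'=g\Delta'$ and $L(\infty)=0$. Indeed, eqs. (5) and (6) make $\mathcal L$ stationary in $\zeta_\sigma$. Hence $d\mathcal L/dz=G_\uparrow+G_\downarrow$, while $\mathcal L-\ln z\to0$ at infinity.

We first calculate $C$ for an arbitrary band in the degenerate limit. In a weak field $P=(1+3Mm)/2+O(M^2)$. Writing $a_\sigma=a(1+\sigma\xi)$, we obtain from eq. (5)

$$\frac1{G_\sigma}=2a\,[1-\sigma\nu+\xi\nu+\nu^2+O(M^3)],\qquad\nu=M-\frac\xi3 .\tag{10}$$

At $M=0$ this reduces to $2\mu=\zeta+\Delta(\zeta)$. At this $\zeta$ put $\chi=-\Delta'$ and $\kappa=3/(3+\chi)$. Since $\mathrm{Im}\,\Delta=-\mathrm{Im}\,\zeta$, the Schwarz–Pick lemma gives $|\chi|<1$ inside a continuous band.

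Expand $\zeta_\sigma=\zeta+\sigma M\zeta_1+M^2\zeta_2$, and let $\mu$ shift by $M^2\mu_2$. The odd part of eq. (10) gives $\xi=-2\chi\kappa M$ and $\nu=(1+\chi)\kappa M$. This is the linear response familiar from calculations of the Curie temperature [9,12]. By stationarity, $\mathcal L$ changes at fixed $z$ by $\xi M/2=3(\kappa-1)M^2$. Keeping $x$ fixed and using the even part of eq. (10), we find

$$\zeta_1=-\frac\kappa g,\qquad\mu_2=-\frac{3\,\mathrm{Im}\,\kappa}{2\,\mathrm{Im}\,g},\qquad\zeta_2=\frac{2\mu_2-\frac12\Delta''\zeta_1^2}{1-\chi}+\frac{(1+\chi)\kappa^2}{g}.\tag{11}$$

With $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$, the coefficient is therefore

$$C=\frac{\mathrm{Re}\,(2\zeta_2\,\partial\mathcal K+\zeta_1^2\,\partial^2\mathcal K)+|\zeta_1|^2\,\partial\bar\partial\mathcal K}{\mathcal K}.\tag{12}$$

For the Lorentzian, $\Delta$ is constant. Then eq. (11) reproduces the self-energy of ref. [4] to this order, and the choice $\Phi=N_0$ made there leads to eq. (3).

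On the hypercubic lattice $\Phi=N_0=e^{-\varepsilon^2/2}/\sqrt{2\pi}$. The limit $x\to0$ corresponds to $\zeta=E+i\eta$ with $E^2\simeq2\ln(1/x)$. Here $g+i\pi N_0$ is real on the real axis and behaves as $1/\zeta$. The zero-field equation then gives $\eta\simeq\pi E^2N_0(E)$, and

$$\mathrm{Im}\,g\simeq-2\eta/E^2,\qquad\mathrm{Im}\,\chi\simeq-E\eta,\qquad\mathrm{Im}\,\Delta''\simeq-E^2\eta,$$

with $\mathrm{Re}\,\chi=O(E^{-2})$ and $\mathrm{Re}\,\Delta''=O(E^{-3})$. Equation (11) yields

$$\zeta_1\simeq-E-\tfrac i3E^2\eta,\qquad\mu_2\simeq\tfrac14E^3,\qquad\mathrm{Re}\,\zeta_2\simeq\tfrac12E^3,\qquad\mathrm{Im}\,\zeta_2=O(E^2\eta).$$

Up to exponentially small terms $\mathcal K=\pi N_0(E)/2\eta$, so that

$$C\simeq\Big(\frac12-\frac12+\frac13+\frac19\Big)E^4\simeq\frac{16}9\ln^2x .\tag{13}$$

Thus the bound in eq. (3) fails on this lattice. The divergence comes from the Gaussian tail, whose anomalous transport is known from the Falicov–Kimball model [13].

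We now turn to arbitrary $M$, with $N_0=\sqrt{4-\varepsilon^2}/2\pi$ and $\Phi=(4-\varepsilon^2)N_0$. Then $a_\sigma=z-G_\sigma$ and $L=G_\sigma^2/2$. Put $y_\sigma=-\mathrm{Im}\,G_\sigma$ and $R_\sigma=|G_\sigma|^2$. The integral in eq. (8) is known [13]:

$$K=\sum_\sigma y_\sigma^2\Big(1+\frac2{1-R_\sigma}\Big).\tag{14}$$

Equation (5) is now a quadratic vector equation for $1/\Lambda(m)$, with the bounded, symmetric, nonnegative kernel $pp'+qq'$. For $\mathrm{Im}\,z>0$ such an equation has exactly one solution with $\mathrm{Im}\,\Lambda>0$. Each $1/\Lambda(m)$ is the Cauchy transform of a compactly supported probability measure [14]. By uniqueness, $G_\sigma(-\bar z)=-\overline{G_\sigma(z)}$, so it suffices to consider $\omega>0$. Statements on the real axis are meant for almost every $\omega$, which is all that eq. (8) requires.

Define the $2\times2$ matrix $S_{\sigma\sigma'}=\langle p_\sigma p_{\sigma'}/|\Lambda|^2\rangle$. The imaginary and real parts of eq. (5) are

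$$y=S\,\mathrm{Im}\,a,\qquad(1+S)\,\mathrm{Re}\,a=(\mathrm{Re}\,z)\,(1,1)^{\rm T}.\tag{15}$$

Since $\mathrm{Im}\,a_\sigma\ge y_\sigma$, the eigenvalues of $S$ lie in $[0,1]$. This has two consequences. First, $R_\sigma\le S_{\sigma\sigma}\le1$, so the DOS is bounded. Second, $S_{\uparrow\downarrow}\le1/2$, so $\mathrm{Re}\,a_\sigma\ge\omega/8$. At an energy $\omega>0$ where the DOS vanishes, we therefore have $\Lambda>0$ and $x_\omega=K=0$. Elsewhere both $y_\sigma$ are positive, because $S_{\uparrow\downarrow}>0$.

If $y_\uparrow=y_\downarrow>0$ at some $z$, eq. (15) gives $S_{\uparrow\uparrow}=S_{\downarrow\downarrow}$ and then $a_\uparrow=a_\downarrow$. This forces $M=0$. Continuity from large $z$ shows that $M>0$ implies $y_\uparrow>y_\downarrow$ throughout the band.

Introduce the local phase $\theta(m)=\arg\Lambda$. On the real axis $\mathrm{Im}\,\Lambda=py_\uparrow+qy_\downarrow$, so $\sum_\sigma y_\sigma G_\sigma=\langle e^{-i\theta}\sin\theta\rangle$. Together with eq. (9), this gives the sum rules

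$$Y\equiv y_\uparrow^2+y_\downarrow^2=\langle\sin^2\theta\rangle,\qquad x_\omega=\langle X(\theta)\rangle,\qquad X(\theta)\equiv\frac{\theta-\sin\theta\cos\theta}\pi .\tag{16}$$

Define $\Psi$ by $\Psi(X(\phi))=\sin^2\phi$. It is concave, since $\Psi'=\pi\cot\phi$. Jensen's inequality gives

$$Y\le\Psi(x_\omega).\tag{17}$$

In the paramagnet $G_\sigma=e^{-i\phi}/\sqrt2$ with $\omega=\sqrt2\cos\phi$. Equation (17) is then an equality, and $K=5\Psi(x_\omega)$. Our task is to bound $K/\Psi(x_\omega)$ when $M>0$.

For this purpose we set

$$r=\frac{y_\downarrow}{y_\uparrow}<1,\qquad\delta=\frac{1-r}{1+r},\qquad\tau=\frac{q-rp}{p+rq}=\frac{\delta-m}{1+\delta m}\in[-r,1/r],$$

and use the normalized average $\langle\cdots\rangle_*=\langle\cdots\sin^2\theta\rangle/Y$. The ratios $p/\mathrm{Im}\,\Lambda$ and $q/\mathrm{Im}\,\Lambda$ equal $1-r\tau$ and $r+\tau$, each divided by $y_\uparrow(1+r^2)$. Hence $\cot\theta=c_0+c_1\tau$ is linear in $\tau$, and eq. (5) becomes

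$$G_\uparrow=y_\uparrow\langle(1-r\tau)(\cot\theta-i)\rangle_*,\qquad G_\downarrow=y_\uparrow\langle(r+\tau)(\cot\theta-i)\rangle_* .$$

The imaginary parts give $\langle\tau\rangle_*=0$. With $\lambda=\langle\tau^2\rangle_*$ we have

$$S_{\uparrow\downarrow}=\frac{r(1-\lambda)}{1+r^2},\qquad S_{\downarrow\downarrow}=\frac{r^2+\lambda}{1+r^2},\tag{18}$$

so that $0<\lambda<1$. Inserting the real parts into $a_\sigma=\omega-G_\sigma$ gives $2c_0:(1+\lambda)c_1=(1+r):(1-r)$, with $c_0>0$. Writing $c_0=\cot\theta_0$, we obtain

$$\cot\theta=(1+k\tau)\cot\theta_0,\qquad k=\frac{2\delta}{1+\lambda}.\tag{19}$$

Put $\gamma=\cos^2\theta_0$, $b=\gamma k\lambda$ and $v=kb$. We shall use the elementary inequalities

$$\delta\le k\le2\delta,\qquad r\delta<\tfrac15,\qquad r+\delta\le1,\qquad v\le\delta^2 .$$

In particular $0<\theta<\pi/2$, and $\theta$ increases with $m$.

The normalization $Y\langle1+\cot^2\theta\rangle_*=1$ gives

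$$Y=\frac{\sin^2\theta_0}{1+v},\qquad R_\uparrow=\frac{1-2rb+r^2v\lambda}{(1+r^2)(1+v)},\qquad R_\downarrow=\frac{r^2+2rb+v\lambda}{(1+r^2)(1+v)}.\tag{20}$$

Since $v\lambda=2\delta b-v$, we can write $2(1+v)(1-R_{\uparrow,\downarrow})=U\mp V$, where

$$U=1+3v-2\delta b,\qquad V=u(1+v)-2b,\qquad u=\frac{2\delta}{1+\delta^2}.$$

Equation (14) then takes the form

$$K=\Gamma\sin^2\theta_0,\qquad\Gamma=\frac1{1+v}+\frac{2(1+u)}{U-V}+\frac{2(1-u)}{U+V}.\tag{21}$$

Next we relate $R_\sigma$ to $\bar q=\langle q\rangle=(1-M)/2$. The Schwarz inequality gives $R_\downarrow\le\bar q\,(S_{\uparrow\downarrow}+S_{\downarrow\downarrow})$. By eq. (18), this is equivalent to

$$\bar q-R_\downarrow\ge R_\downarrow\frac{\delta(1-\lambda)}{r+\delta\lambda}.$$

Because $2\delta b\ge v$ and $v(r+\delta\lambda)\le\delta$, we have $\delta(r^2+2rb+v\lambda)\ge(1+r^2)v(r+\delta\lambda)$. The right-hand side above is therefore at least $v(1-\lambda)/(1+v)$, which equals $1-R_\uparrow-R_\downarrow$. Thus

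$$R_\downarrow\le1-R_\uparrow\le\bar q .\tag{22}$$

We can now prove the lower bound on $\rho$, which holds for any density $P$. Put $w=r^2/(1+r^2)$, $q_1=r/(1+r)$ and $e=v/[(1+v)(1-r)]$. From eq. (20) and $b\ge v/2\delta$,

$$1-R_\uparrow=w+\frac{v+(1-\delta)b}{1+v}\ge w+e .$$

On the other hand,

$$(1+v)\bar q=\big\langle q\,[1-\gamma+\gamma(1+k\tau)^2]\big\rangle_*,\qquad q=\frac{r+\tau}{(1+r)(1+\delta\tau)}.$$

Since $q$ is concave in $\tau$, we have $\langle q\rangle_*\le q_1$. For the remaining term we use

$$\frac{(1+k\tau)^2}{1+\delta\tau}=1+(2k-\delta)\tau+\frac{(k-\delta)^2\tau^2}{1+\delta\tau},\qquad\frac{r+\tau}{1+\delta\tau}\le\frac1\delta .$$

These give $(1+r)\langle q(1+k\tau)^2\rangle_*\le r+k^2\lambda/\delta$, and hence $\bar q\le q_1+e$. As $R_\downarrow\le1/2$ by eq. (22), we obtain from eq. (14)

$$\frac{\bar q^2K}{2Y}\le\bar q^2\Big[\frac12+2w+\frac{1-w}{w+\max(\bar q-q_1,0)}\Big].$$

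The right-hand side increases with $\bar q$ up to $q_1$, and is convex on $[q_1,\frac12]$. At $\bar q=q_1$ it is at most $\frac32q_1^2+(1-q_1)^2\le1$. At $\bar q=\frac12$ it is at most $\frac14(\frac12+\frac{10}3)<1$, because $q_1-w\le r\delta<\frac15$. With eq. (17), we conclude that

$$K\le\frac{8\,\Psi(x_\omega)}{(1-M)^2}.\tag{23}$$

By concavity, the thermal average of $\Psi(x_\omega)$ is at most $\Psi(x)=1/(5\rho_0)$. This proves the first inequality in eq. (4).

The upper bounds need one property of the thermal state, namely that $P$ is nondecreasing. Convert the sum in eq. (7) to a real-frequency integral and use $\theta(-\omega)=\pi-\theta(\omega)$. Up to a constant,

$$T\ln P(m)=hm+\frac1\pi\int_0^\infty[f(-\omega-\mu)-f(\omega-\mu)]\,\theta(\omega,m)\,d\omega .$$

The bracket is positive, and $\theta$ is nondecreasing in $m$ when $M>0$. The property therefore holds for every thermal solution with $M>0$ and $h\ge0$. Nothing else about $P$ is used below, so the results also cover the distribution $P\propto e^{{\rm const}\cdot m}$ of ref. [6].

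The first consequence of this property is

$$\Psi(x_\omega)\le\sin^2\theta_0,\qquad\text{so that}\qquad K\ge\Gamma\,\Psi(x_\omega).\tag{24}$$

To see this, put $\alpha=\theta-\theta_0$. The condition $\langle\tau\rangle_*=0$ means $\langle\sin\theta\sin\alpha\rangle=0$. The identity $X(\theta)-X(\theta_0)=X(\alpha)+\frac2\pi\sin\theta_0\sin\theta\sin\alpha$ then gives

$$x_\omega-X(\theta_0)=\langle X(\alpha)\rangle\le\frac{\langle X(\alpha)\sin\theta\rangle}{\sin\theta_0},\tag{25}$$

since $X(\alpha)$ and $\sin\theta-\sin\theta_0$ have the same sign.

In the variable $\alpha$, the measure $P\sin\theta\,dm$ has a density $Q\propto P/[(1+\delta\tau)^2\sin\theta]$, supported on an interval $[\alpha_-,\alpha_+]$. Suppose that $\alpha>0$ and that both $\pm\alpha$ lie in this interval. Put $t=\cot\theta_0\tan\alpha<1$. At these two points $\sin\theta\propto1\pm t$ and $k\tau=\mp t/[\gamma(1\pm t)]$. Using $\delta/k\gamma\ge1/2$ and the monotonicity of $P$, we find

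$$Q(\alpha)\ge\frac{(2-t)^2(1+t)}{(2+t)^2(1-t)}\,Q(-\alpha)=\frac{4-3t^2+t^3}{4-3t^2-t^3}\,Q(-\alpha)\ge Q(-\alpha).$$

Hence $Q(\alpha)-Q(-\alpha)$ is nonnegative for $0<\alpha<\alpha_+$ and nonpositive for $\alpha>\alpha_+$. Its integral against $\sin\alpha$ vanishes, and $X(\alpha)/\sin\alpha$ is increasing. Its integral against $X(\alpha)$ is therefore nonpositive. Thus $x_\omega\le X(\theta_0)\le\frac12$, which proves eq. (24).

The second consequence is a bound on $\beta\equiv b/\delta$. With $s=\delta^2$, we claim that

$$\beta\le\frac{5(1-s)}{2(4-s)}.\tag{26}$$

Define $B>0$ by $1/B=\mathrm{Re}(a_\downarrow/a_\uparrow)$. Then $|\Lambda/a_\uparrow|^2=(p+q/B)^2+{\rm const}\cdot q^2$ with a nonnegative constant, so $P\,(Bp+q)^2/|\Lambda|^2$ is nondecreasing in $m$. The function $(1+B)pq-q^2$ changes sign once, from negative to positive, and

$$\int_0^1\frac{(1+B)pq-q^2}{(Bp+q)^2}\,dp=\frac{1+4B+B^2}{(B-1)^3}\Big[\ln B-\frac{3(B^2-1)}{1+4B+B^2}\Big]\ge0 .$$

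The last inequality holds because the bracket vanishes at $B=1$ and has derivative $(B-1)^4/[B(1+4B+B^2)^2]$. It follows that $S_{\downarrow\downarrow}\le(1+B)S_{\uparrow\downarrow}$.

Evaluating eq. (19) at $m=\pm1$ gives

$$B=\frac{\gamma(1-kr)^2+1-\gamma}{\gamma(1-kr)(k+r)+(1-\gamma)r}\le B_1+\frac{1-\gamma}{\gamma(1-kr)(k+r)},\qquad B_1=\frac{1-kr}{k+r}.$$

Now $1+B_1=(1+r)(1+\delta k)/(k+r)$. The product $(1+r)(1+\delta k)(1-kr)$ is concave in $k$ and exceeds 1 at $k=0$. At $k=2\delta$ it equals

$$\frac{2(1+2s)}{(1+\delta)^2}\,(1-\delta+2s)\ge\frac43\cdot\frac78>1 .$$

Hence $\gamma(1+B)\le1+B_1$. By eq. (18), we then have $\gamma(r^2+\lambda)\le r(1-\lambda)(1+B_1)$. Substituting $\gamma=\beta(1+\lambda)/2\lambda$, we obtain

$$\frac{4r}\beta\ge\frac{r^2+\lambda}\lambda\Big[\frac{1+\lambda}{1-\lambda}+\frac\delta{1+\delta k}\Big]\ge\Big(1+r^2+\frac{r^2}\ell\Big)(F+2\ell),$$

where $\ell=\lambda/(1-\lambda)$ and $F=1+\delta/(1+2s)$. The Schwarz inequality eliminates $\ell$:

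$$\frac{2(1-s)}\beta\ge\Big[\sqrt{F(1+s)}+1-\delta\Big]^2\ge4-\frac73\delta+s\ge\frac45(4-s).$$

In the middle step we used $F(1+s)\ge1+s+\frac23\delta$ and $F(1+s)\ge(1+\delta/2)^2$. The last step is a quadratic inequality in $\delta$ with negative discriminant. This proves eq. (26).

We now show that eq. (26) implies $\Gamma>5$. At fixed $\delta$ and $b$, all three denominators in eq. (21) increase with $v$. Since $k=2\delta-k\lambda\le2\delta-b$, we may replace $v$ by $b(2\delta-b)$. Then

$$v=s\beta(2-\beta),\qquad U=1+sj,\qquad V=u(1-\beta)(1+s\beta),\qquad j\equiv\beta(4-3\beta),$$

and $\Gamma=1/(1+v)+4(U+uV)/(U^2-V^2)$. For $\beta\le5/8$, both $v$ and $U$ increase with $\beta$, while $V\ge0$ decreases. So $\Gamma$ decreases with $\beta$, and it suffices to take equality in eq. (26). This means $s=(5-8\beta)/(5-2\beta)$.

Put $l=\beta(5-8\beta)$, so that $0<l\le25/32$. Direct substitution gives

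$$\Gamma-5=\frac{4s(Z-jU)}{U^2-V^2}-\frac v{1+v},\qquad Z\equiv\frac{uV+V^2}s=\frac{50+12l+\beta^2(3-8\beta)^2}{25}.$$

We need three estimates. First, $j\le\frac43$ and $j(4-3\beta)\le(\frac34+\beta)(4-3\beta)\le\frac45(5-2\beta)$, which give $jU\le\frac43+\frac45l$. Second, $v\le\frac23sj$. Third, $4U-5(1+v)=l(6-7\beta)/(5-2\beta)-1<0$.

The first estimate shows that $Z>jU$. The other two give $v/(1+v)\le5sj/6U$. Therefore

$$\Gamma-5\ge\frac{4s}{U^2}\Big(Z-\frac{29}{24}jU\Big)\ge\frac{4s}{U^2}\Big(\frac7{18}-\frac{73}{150}l\Big)>0 .$$

Returning to the actual parameters, eq. (20) gives $R_\uparrow\le(1-w)/(1+v)$. The second term of eq. (21) is thus at least $2R_\uparrow/(1-R_\uparrow)$. With eqs. (22) and (24), we obtain throughout the band

$$K>5\,\Psi(x_\omega),\qquad K\ge2\,\frac{1+M}{1-M}\,\Psi(x_\omega).\tag{27}$$

It remains to take the thermal average. By eq. (17),

$$-\frac{dx_\omega}{d\omega}=\frac{y_\uparrow+y_\downarrow}\pi\le\frac{\sqrt{2\Psi(x_\omega)}}\pi,$$

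with equality in the paramagnet. So the paramagnet has the largest DOS at a given filling. Equivalently, the paramagnetic energy at which the filling equals $x_\omega$ increases with $\omega$ with slope at most one.

Let $x_M$ and $x_P$ denote $x_\omega$ in the magnetized and paramagnetic states, each as a function of the energy measured from its own chemical potential. Both are nonincreasing and have thermal average $x$. By the slope bound, they either coincide or cross once, at a value $x_*$, and $x_M$ always lies between $x_P$ and $x_*$. Concavity then gives

$$\Psi(x_M)-\Psi(x_P)\ge\Psi'(x_*)(x_M-x_P).$$

The right-hand side averages to zero, so the average of $5\Psi(x_M)$ is at least $1/\rho(0)$. Together with eq. (27), this completes the proof of eq. (4).

The constant $5/8$ cannot be increased. At $x=1/2$, in the degenerate limit, we have $\theta=\pi/2$ and

$$\frac{\rho(M)}{\rho_0}=\frac5{1+2(r^2+r^{-2})},\qquad\frac r{1+r^2}=\Big\langle\frac q{p+rq}\Big\rangle .$$

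If $P$ is uniform on an interval that shrinks to $m=1$, then $r/\bar q\to1$, and hence $\rho(M)/\rho_0\simeq\frac58(1-M)^2$. A quadratic law of this kind corresponds to the $T^3$ resistivity that Furukawa proposed for half-metals [15].

The low-field coefficient follows from the same formulas. To leading order $\lambda=1/3$, $k=3\delta/2$ and $b=\gamma\delta/2$. Equation (25) gives $x=X(\theta_0)+O(M^3)$. Averaging $m=(\delta-\tau)/(1+\delta\tau)$ gives $M\simeq\delta(1+\lambda)-2b=\delta(\frac43-\gamma)$. Equation (21) gives $\Gamma-5\simeq\delta^2(32-\frac{119}4\gamma+4\gamma^2)$. Therefore

$$C=\frac{9\,(128-119\gamma+16\gamma^2)}{20\,(4-3\gamma)^2},\qquad\gamma=\cos^2\phi,\qquad\pi x=\phi-\sin\phi\cos\phi,\tag{28}$$

which also follows from eq. (12). Since $dC/d\gamma$ has the sign of $292-229\gamma$, the coefficient rises monotonically from $18/5$ at $x=1/2$ to $45/4$ at the band edges. The latter number explains the saturation found numerically in ref. [6].

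Let us compare with experiment. At $x=0.175$, eq. (28) gives $C\approx4.35$, whereas eq. (3) gives $4.88$. The measured coefficient, which is defined with the total moment instead of the local-spin moment, is about 4 [1,4]. The size of the low-field MR is therefore not an artifact of the Lorentzian DOS, although the absolute resistivity is [5]. On the other hand, eq. (4) limits what this model can achieve. For degenerate electrons at $M=0.5$, no filling and no spin distribution can lower the resistivity by more than a factor of 6.4.

The negative sign results from a competition. By eq. (17), the part $Y$ of $K$ is largest in the paramagnet at a given filling, so by itself it would give a positive MR. The terms $2y_\sigma^2/(1-R_\sigma)$ outweigh this loss when $P$ is nondecreasing. Some such hypothesis is necessary. For Ising spins $G_\sigma=\langle p_\sigma\rangle/(z-G_\sigma)$, and letting $x\to0$ and then $M\to0$ gives $\rho(M)/\rho(0)\to2^{1/3}$.

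Our proof concerns homogeneous solutions in infinite dimension. It shows that the upturn of ref. [8] cannot occur there for the semicircular band, but it does not address the spatial correlations considered in that work. We have also not shown that $\rho$ is monotonic in $M$.

In summary, the low-field MR coefficient of the infinite-dimensional double-exchange model has been obtained in closed form for an arbitrary band. For the semicircular band, the MR has been proved negative at all magnetizations, fillings and temperatures. The resistivity has been bounded from both sides, and the lower bound is sharp near saturation.
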